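\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,latexsym}

\newcommand{\bepr}{\noindent{\em Proof.} }
\newcommand{\enpr}{\hfill \rule{.5em}{.5em}\bigskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\jw}{\langle w\rangle}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{The vanishing viscosity limit of the Riemann problem in non-convex elastodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the solutions of one-dimensional viscoelasticity converge to the Wendroff--Liu solution of any small Riemann problem, whatever the inflection points of the stress. The estimate allows for arbitrarily large $L^2$-disturbances. It rests on the distance to a set of monotone profiles, an idea that D.~Serre introduced for scalar equations.
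\end{abstract}

\paragraph{AMS classification}: 35L65, 35L67, 35B35, 74D10.

\paragraph{Key words}: Riemann problem, physical viscosity, relative entropy, composite waves.

\paragraph{Notations.} We write $\|\cdot\|_p$ for the norm of $L^p(\R)$ and $d_2$ for the $L^2$-distance. If $H$ is a $C^1$-map, then $H(U|\psi):=H(U)-H(\psi)-\dd H(\psi)(U-\psi)$. For $w\in\R^2$ we set $\jw=(1+|w|^2)^{1/2}$, $n=|w|/\jw$ and $N=|w|^2/\jw$. Thus $n^2\le N$ and $|w|\le n+N$.

\section{Introduction}

The strain $v$ and the velocity $u$ of a viscoelastic bar obey
\begin{equation}\label{eq:ve}
\partial_tv-\partial_xu=0,\qquad\partial_tu-\partial_x\tau(v)=\nu\,\partial_x^2u,\qquad x\in\R,\ t>0.
\end{equation}
We write $U=(v,u)$ and $F(U)=(-u,-\tau(v))$. The stress $\tau$ is a smooth function with
\begin{equation}\label{eq:H}
\alpha:=\inf\tau'>0,\qquad\tau''\in(L^1\cap L^\infty)(\R).
\end{equation}
{\em Nothing is assumed about the sign or the zeros of} $\tau''$. Let $\phi$ be the step function equal to $U_\pm=(v_\pm,u_\pm)$ for $\pm x>0$. Since $\tau$ is Lipschitz, a standard contraction argument shows that, for $\nu>0$, the Cauchy problem is globally well-posed in $\phi+L^2(\R)$. Its solutions are continuous in time with values in that space, and $\partial_xu\in L^2((0,T)\times\R)$ for every $T$.

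When $\nu=0$, the Riemann problem with datum $\phi$ was solved by B.~Wendroff \cite{Wen}, and for general $2\times2$ systems by T.-P.~Liu \cite{Liu}. Let us describe a wave of the family $i\in\{1,2\}$ which starts from $(v_a,u_a)$ and ends at the strain $v_b$. Put $\sigma=(-1)^i$, $e={\rm sgn}(v_b-v_a)$ and $\ell=|v_b-v_a|$. Let $\check T$ be the lower convex envelope of $T(c):=\sigma e\,\tau(v_a+ec)$ over $[0,\ell]$, and define
\begin{equation}\label{eq:curve}
\xi(c)=\sigma\sqrt{\sigma\check T'(c)}\,,\qquad\Gamma(c)=\Big(v_a+ec\,,\ u_a-e\int_0^c\xi\Big).
\end{equation}
The speed $\xi$ is non-decreasing. One chooses a middle state $U_m$ such that a curve $\Gamma_1$ joins $U_-$ to $U_m$ and a curve $\Gamma_2$ joins $U_m$ to $U_+$. The solution is then
\begin{equation}\label{eq:R}
R\Big(\frac xt\Big)=U_-+\sum_{i=1}^2\int_0^{\ell_i}\Gamma_i'(c)\,{\bf 1}_{\{t\xi_i(c)<x\}}\,dc.
\end{equation}
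Each wave may contain infinitely many shocks, rarefactions and contacts, and most of these shocks are sonic.

The envelope is there to select the shocks that have a viscous profile. The construction is therefore justified only if $R$ is actually the limit of the solutions of (\ref{eq:ve}) as $\nu\to0$. Questions of this kind go back to I.~M.~Gelfand \cite{Gel}. S.~Bianchini and A.~Bressan \cite{BB} settled them for the artificial viscosity $\nu\partial_x^2U$ and data of small variation. The extension to physical viscosities is a well-known open problem, see \cite{Bre}.

For genuinely nonlinear gas laws, much is known. D.~Hoff and Liu \cite{HL} treated a shock, and Z.~Xin \cite{Xin} treated rarefactions. M.-J.~Kang and A.~Vasseur \cite{KV} obtained the stability of a weak shock under large disturbances, uniformly in $\nu$. With G.~Chen, they reached small $BV$ data \cite{CKV}.

Without convexity, the results are partial. If $\tau$ has a single inflection point, compensated compactness provides convergent subsequences \cite{DiP2,SS}, but does not identify their limits. The large-time stability of one viscous shock is studied in \cite{KM}, and that of a shock together with a rarefaction in the recent work of F.~Huang, Y.~Wang and J.~Zhang \cite{HWZ}. For a {\em scalar} law with a nearly cubic flux, Kang, B.~Kwon and W.~Shim \cite{KKS} handle a sonic shock with its attached rarefaction, under large disturbances and in the inviscid limit. To our knowledge, the convergence towards (\ref{eq:R}) for a general stress has remained open, even when the initial datum is $\phi$ itself.

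The $L^2$-theory of shocks combines the relative entropy of C.~Dafermos \cite{Daf} and R.~DiPerna \cite{DiP} with one time-dependent shift per shock, following N.~Leger \cite{Leg}. With viscosity, it also needs a sharp Poincar\'e inequality fitted to the profile, and this is where the shape of the flux matters. For inviscid scalar laws, D.~Serre \cite{Ser} found how to dispense with convexity. He replaced the translates of a shock by their closed convex hull, which consists of monotone functions, and proved that the $L^2$-distance to this larger set decays for every flux. We carry this idea over to (\ref{eq:ve}). Our target set is
$${\cal M}=\big\{\Gamma_1\circ c_1+\Gamma_2\circ c_2-U_m\ ;\ c_i:\R\to[0,\ell_i]\hbox{ non-decreasing}\big\}\cap(\phi+L^2(\R)).$$
If $R$ is a single shock, its curve $\Gamma$ is a segment, and $\cal M$ is exactly the closed convex hull of the translates of $\phi$.

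\begin{thm}\label{th:main}
Assume (\ref{eq:H}) and let $v_*\in\R$. There exist $\delta,C>0$ with the following property. Let $|v_\pm-v_*|\le\delta$ and $|u_+-u_-|\le\delta$. Let $\nu>0$, and let $U$ be the solution of (\ref{eq:ve}) with an arbitrary datum $U_0\in\phi+L^2(\R)$. Set
$${\cal E}(t)=\|U_0-\phi\|_2^2+\nu\log\Big(2+\frac t\nu\Big).$$
Then for all $t>0$,
\begin{eqnarray}
d_2(U(t);{\cal M})^2&\le&C\,{\cal E}(t),\label{eq:dist}\\
\|U(t)-R(\cdot/t)\|_2^2&\le&C\Big({\cal E}(t)+\sqrt{t\,{\cal E}(t)}\Big).\label{eq:conv}
\end{eqnarray}
In particular $U(t)-R(\cdot/t)\to0$ in $L^2(\R)$ as $\nu\to0$ and $\|U_0-\phi\|_2\to0$.
\end{thm}

Our second statement is a converse: physical viscosity produces no weak shocks other than Wendroff's. It assumes neither a bound on the variation, nor any structure of the shock layer.

\begin{thm}\label{th:adm}
Assume (\ref{eq:H}). Let $U^\nu$ be solutions of (\ref{eq:ve}), bounded in $L^\infty(0,T;(L^2+L^\infty)(\R))$, which converge in $L^2_{\rm loc}$ to some $\bar U$ along a sequence $\nu\to0$. Suppose that at a point $(t_0,x_0)$ with $0<t_0<T$,
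$$\bar U(t_0+rt,x_0+rx)\longrightarrow\phi(x-\bar\xi t)\quad\hbox{in }L^2_{\rm loc}(\R^2),\qquad r\to0+,$$
where $U_-\ne U_+$ are as in Theorem \ref{th:main}. Then for every $v$ strictly between $v_-$ and $v_+$,
\begin{equation}\label{eq:wen}
\bar\xi\left(\frac{\tau(v)-\tau(v_-)}{v-v_-}-\bar\xi^2\right)\ge0.
\end{equation}
\end{thm}

A few comments on the scope of these results:
\begin{itemize}
\item When $U_0=\phi$, the $L^2$-error at a fixed time is $O((\nu|\log\nu|)^{1/4})$. The exponent is the one found for a linear stress, where a jump spreads over a width $\sqrt{\nu t}$.
\item For a fixed $U_0$, every weak limit of the viscous solutions satisfies (\ref{eq:conv}) with ${\cal E}=\|U_0-\phi\|_2^2$. Hence $R$ is unique and stable in the class of inviscid limits.
\item For a fixed $\nu$, the solution is asymptotically self-similar, whatever the size of the disturbance: $\int|U(t,ty)-R(y)|^2dy=O(\sqrt{t^{-1}\log t}\,)$.
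\item The jump $U_+-U_-$ has to be small, and we do not treat general $BV$ data. Assumption (\ref{eq:H}) restricts $\tau$ at infinity. For other laws, for instance $\tau=v+v^3$, the theorems apply by truncation to solutions whose strain stays in a fixed compact interval on which $\tau'>0$.
\end{itemize}

\paragraph{Outline of the paper.} Moving inside $\cal M$ amounts to giving each level $c$ its own shift. With so many shifts, the Poincar\'e inequality can be replaced by a pointwise inequality. The price is that $\cal M$ is not invariant under the flow, contrary to the scalar case. Section \ref{s:tools} provides a free energy which pays for this defect, and an entropy which controls the waves of the transversal family. Theorem \ref{th:main} is proved in Section \ref{s:main}. Theorem \ref{th:adm} is deduced from it in Section \ref{s:adm}.

\section{Main tools towards Theorem \protect\ref{th:main}}\label{s:tools}

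After translating $v$, $u$, $\tau$ and changing the unit of time, we have $v_*=u_-=0$, $\tau(0)=0$ and $\tau'(0)=1$. The sound speed $\lambda=\sqrt{\tau'}$ lies between two positive constants, and we set $\Phi(v)=\int_0^v\lambda$. The middle strain satisfies
$$u_+-u_-=\int_{v_-}^{v_m}|\xi_1|\,dv+\int_{v_+}^{v_m}|\xi_2|\,dv,$$
so that $U_m$, $\ell_i$ and $\Gamma_i$ are $O(\delta)$. A wave with $\ell_i=0$ is simply omitted. We drop the index $i$ when dealing with one wave. No constant below depends on $\delta\le1$.

\subsection{Facts about wave curves}

The viscosity matrix of (\ref{eq:ve}) is $B={\rm diag}(0,1)$. We shall also meet $\tilde B={\rm diag}(1,0)$. As in the Riemann solver of \cite{BB}, we keep track of the gap between $T$ and its envelope:
$$W:=\frac{T-\check T}{|\xi|}\ge0,\qquad\tilde\Gamma:=\Gamma-(0,eW).$$

\begin{lemma}\label{l:curve}
The functions $\xi$ and $W'$ are uniformly Lipschitz, with $\xi=\sigma+O(\delta)$, $W'=O(\delta)$ and $W(0)=W(\ell)=0$. Almost everywhere, $\xi'\ge0$ and $\xi'W=0$. Moreover
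\begin{equation}\label{eq:prof}
F(\Gamma)'-\xi\Gamma'=(WB\Gamma')',\qquad F(\tilde\Gamma)'-\xi\tilde\Gamma'=(W\tilde B\tilde\Gamma')'.
\end{equation}
\end{lemma}

\bepr
The envelope agrees with $T$ at both ends, and is affine on each interval where $W>0$. It is of class $C^{1,1}$ with $0\le\check T''\le\|\tau''\|_\infty$, and its slopes are slopes of $T$. This gives the assertions about $\xi$. Next, $\xi W'=(\xi W)'=\tau'-\xi^2$, which gives those about $W$. Since $\Gamma'=e(1,-\xi)$ and $\tilde\Gamma'=e(1,-\xi-W')$, both sides of the first identity equal $(0,-e\xi W')$, and both sides of the second equal $(eW',0)$.
\enpr

\subsection{Motion inside $\cal M$: the free energy}

Let $\beta(t,x)$ be a bounded, locally H\"older function, which we view as a control. We move a monotone profile according to
\begin{equation}\label{eq:c}
\partial_tc+\Big(\xi(c)+\frac12W'(c)+\beta\Big)\partial_xc=\frac12\,\partial_x^2c,\qquad c(0,x)=\frac\ell{\sqrt{2\pi}}\int_{-\infty}^x\exp(-y^2/2)\,dy.
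\end{equation}
A space-dependent shift governed by a parabolic equation was used, for multi-dimensional scalar shocks, in \cite{KVW}.

The density $\rho=\partial_xc$ solves a Fokker--Planck equation with a bounded drift. It is therefore positive and of mass $\ell$, with Gaussian tails, and $\int(\partial_x\rho)^2\rho^{-1}dx$ is locally integrable in time. Define
$$m=\rho-W(c),\qquad p=\frac{\partial_xm}\rho=\frac{\partial_x\rho}\rho-W'(c).$$
The quantity $m$ vanishes on a viscous shock profile. By Cauchy--Schwarz,
\begin{equation}\label{eq:m}
\|m\|_\infty^2\le\ell\int\rho p^2dx.
\end{equation}
Equation (\ref{eq:c}) reads $\partial_tc+s\rho=0$, where
\begin{equation}\label{eq:s}
s=\xi(c)-\frac p2+\beta.
\end{equation}
Thus the inverse function $X(t,\cdot)$ of $c(t,\cdot)$ satisfies $\partial_tX=s$.

\begin{prop}\label{p:free}
Let ${\cal F}(t)=\int(W(c)+\rho\log\rho)\,dx$. Then
\begin{equation}\label{eq:free}
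\dot{\cal F}\le\int\rho\Big(\beta p-\frac{p^2}2\Big)dx.
\end{equation}
In addition $\rho\le C\delta$, ${\cal F}(0)\le C$ and ${\cal F}(t)\ge-C\log(2+t)$, where $C$ depends only on $\tau$ and $\sup|\beta|$.
\end{prop}

For a single shock, $\cal F$ is the usual free energy of rank-based diffusions, see \cite{Rey}.

\bigskip

\bepr
We have $\dot{\cal F}=\int s(\partial_x\rho-W'\rho)\,dx=\int\rho sp\,dx$. By Lemma \ref{l:curve},
$$\int\rho\,\xi p\,dx=\int\xi(c)\,\partial_xm\,dx=-\int\xi'(c)\rho(\rho-W)\,dx=-\int\xi'(c)\rho^2dx\le0.$$
With (\ref{eq:s}), this is (\ref{eq:free}).

Duhamel's formula over $(t-t_1,t)$ gives
$$\|\rho(t)\|_\infty\le C\ell\,t_1^{-1/2}+Ct_1^{1/2}\sup_{(0,t)}\|\rho\|_\infty.$$
For $t\le t_1$, the same holds with $\|\rho(0)\|_\infty\le\ell$ as the first term. A small fixed $t_1$ yields $\rho\le C\delta$.

The bound on ${\cal F}(0)$ is clear. Finally, the probability density $\rho/\ell$ has second moment at most $C(1+t)^2$. Among such densities, a Gaussian minimizes $\int\rho\log\rho$. Since $W\ge0$, the lower bound follows.
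\enpr

\paragraph{Remark.} The admissibility of $R$ enters through the two signs $W\ge0$ and $\xi'\ge0$ used in this proof.

\subsection{A one-way entropy}

An entropy pair $(G,Q)$ is a solution of $Q_u=-G_v$, $Q_v=-\lambda^2G_u$. To control the waves that cross a shock, one usually puts a monotone weight on the energy \cite{Goo,KV}. But such a weight also acts upon large disturbances of the shock's own family, and the sign of that contribution depends on $\tau''$. We shall put the weight on an entropy that sees only the other family.

\begin{prop}\label{p:G}
Let $z=\Phi(v)+u$. There exists an entropy pair $(G,Q)$ such that $\dd G$ and $\dd^2G$ are bounded and Lipschitz on $\R^2$, the functions $G$, $\dd G$, $Q$ vanish at the origin, and
$$G\ge\min\{z^2,|z|\},\qquad Q\le0.$$
\end{prop}

The exponential entropies of P.~Lax \cite{Lax} have the right signs, but grow too fast. We let their exponent vary slowly.

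\bigskip

\bepr
Set $a=\lambda^{1/2}G-\lambda^{-1/2}Q$ and $b=\lambda^{1/2}G+\lambda^{-1/2}Q$. Both inequalities hold, after multiplication by a constant, once $a-|b|$ dominates a positive multiple of $\min\{z^2,|z|\}$. Let $\gamma=\lambda'/(2\lambda)$, which belongs to $L^1\cap L^\infty$, and $\Theta=\|\gamma\|_1$. In the coordinates $(v,z)$, the entropy equations become
\begin{equation}\label{eq:ab}
a_v=\gamma b,\qquad b_v+2\lambda b_z=\gamma a.
\end{equation}
Given a datum $g(z)$, we solve them in the Volterra form
\begin{equation}\label{eq:vol}
\begin{aligned}
a(v,z)&=g(z)+\int_{-\infty}^v\gamma(y)\,b(y,z)\,dy,\\
b(v,z)&=\int_{-\infty}^v\gamma(y)\,a\big(y,z-2\Phi(v)+2\Phi(y)\big)\,dy.
\end{aligned}
\end{equation}
The map $g\mapsto(a,b)$ is linear and commutes with $\partial_z$. Gronwall's lemma gives
\begin{equation}\label{eq:gron}
(|a|+|b|)(v,z)\le\exp(\Theta)\sup_{\zeta\le z}|g(\zeta)|.
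\end{equation}

\paragraph{Exponential data.} If $g=\exp(kz)$ with $k\ge0$, the ratio $r=b/a$ depends only on $v$, and
$$r'=\gamma(1-r^2)-2k\lambda r,\qquad r(-\infty)=0,\qquad a_v=\gamma ra.$$
Therefore $|r|\le\tanh\Theta$ and $a\ge\exp(-\Theta)g$. Fix $q\in(\tanh\Theta,1)$. Then
\begin{equation}\label{eq:exp}
qa-|b|\ge2\kappa_*g,
\end{equation}
where $\kappa_*>0$ depends only on $q$ and $\Theta$. The bounds (\ref{eq:gron}) and (\ref{eq:exp}) remain true if $\gamma$ is replaced by $\gamma{\bf 1}_{[-A,A]}$ in (\ref{eq:vol}).

\paragraph{A datum of linear growth.} Let $g_1$ vanish for $z\le0$, with $g_1'(z)=\exp(-\mu/z)$ for $z>0$. Consider first the truncated system. For $v\le A$, its solution at $(v,z)$ depends only on the datum over $[z-L,z]$, where $L=2\Phi(A)-2\Phi(-A)$. We claim that
$$\sup_{z>0,\ 0\le y\le L}\left|\frac{g_1'(z-y)}{g_1'(z)}-\exp\Big(-\frac{\mu y}{z^2}\Big)\right|\longrightarrow0\qquad\hbox{as }\mu\to+\infty.$$
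Indeed, the quotient equals $\exp(-\mu y/(z(z-y)))$ if $y<z$, and zero otherwise. Let $0<\epsilon<\frac12$. If $y\le\epsilon z$, the two exponents differ by a factor at most $(1-\epsilon)^{-1}$, and the difference is at most $\epsilon$. If not, then $z<L/\epsilon$ and both terms are at most $\exp(-\mu\epsilon^2/L)$.

For each $z>0$, compare $g_1'$ with the exponential of rate $k=\mu/z^2$ that takes the same value at $z$. If $\mu$ is large, depending on $A$, then (\ref{eq:gron}) and (\ref{eq:exp}) show that the solution with datum $g_1$ satisfies
$$qa_z-|b_z|\ge\kappa_*g_1'\qquad\hbox{for }v\le A.$$
In this region, $a$ is thus non-decreasing in $z$, and $qa-|b|\ge\kappa_*g_1$. For $v>A$, we have $a(v,z)=a(A,z)$ and $b(v,z)=b(A,z')$ for some $z'<z$. We obtain $a-|b|\ge(1-q)\kappa_*g_1$ everywhere.

By Gronwall's lemma again, restoring the tails of $\gamma$ changes $a-|b|$ by at most $\exp(2\Theta)\,g_1(z)\int_{|v|>A}|\gamma|$. We choose $A$ large, and then $\mu$. The solution of (\ref{eq:vol}) now satisfies $a-|b|\ge\frac12(1-q)\kappa_*g_1$.

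\paragraph{The behaviour near $z=0$.} Let $g_2$ be $(z^+)^2$ times a smooth, compactly supported cut-off equal to $1$ near the origin. The corresponding solution is bounded, vanishes for $z\le0$, and is $O(z^2)$. In the second line of (\ref{eq:vol}), only an interval of length $O(z)$ contributes. Hence $b=O(z^3)$, and then $a=z^2+O(z^3)$, uniformly in $v$ as $z\to0+$. Take for $g$ the sum of $g_2$ and a large multiple of $g_1$. Then $a-|b|$ dominates a positive multiple of $\min\{z^2,z\}$ for $z\ge0$, while $a=b=0$ for $z\le0$.

The same construction for the stress $-\tau(-v)$, composed with $U\mapsto-U$, gives a similar pair supported in $z\le0$. We add the two pairs.

\paragraph{Regularity.} For the first pair, $a_z$ and $b_z$ are bounded because $g'$ is. The functions $a_{zz}-2\cdot{\bf 1}_{z>0}$ and $b_{zz}$ solve (\ref{eq:vol}) with the respective sources
$$g''-2\cdot{\bf 1}_{z>0}\qquad\hbox{and}\qquad2\int_{\{0<2\Phi(v)-2\Phi(y)<z\}}\gamma(y)\,dy.$$
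These sources are bounded and uniformly Lipschitz in $z$. So is the solution, which is also Lipschitz in $v$ by (\ref{eq:ab}). When we add the second pair, the jumps of $a_{zz}$ cancel. Thus $G_u$, $Q_u$ are bounded, and $G_{uu}$, $Q_{uu}$ are bounded and Lipschitz. We conclude with $G_v=-Q_u$, $G_{uv}=-Q_{uu}$ and $G_{vv}=\tau'G_{uu}$.
\enpr

\subsection{The pointwise calculation}\label{ss:point}

Given a large number $K$, we attach to the $i$-th wave the following functions of $w=(w_1,w_2)$:
\begin{align*}
G_i(w)&=KG(w_1,\sigma w_2),&Q_i(w)&=\sigma KQ(w_1,\sigma w_2),\\
z_i(w)&=\Phi(w_1)+\sigma w_2,&y_i(w)&=\sigma e(w_1-\sigma w_2).
\end{align*}
Then $(G_i,Q_i)$ is an entropy pair, with $G_i\ge K\min\{z_i^2,|z_i|\}$ and $\sigma Q_i\le0$. The relative entropy calculation will produce the expression
$$\Xi_i(w):=-\sigma e\,(\tau(w_1)-w_1)+\sigma Q_i(w)-G_i(w).$$

\begin{prop}\label{p:point}
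There exist $\kappa,M,K_0>0$, depending only on $\tau$, such that for all $K\ge K_0$ and all $w\in\R^2$,
$$\Xi_i-M\,\frac{(G_i-y_i)^2}{\jw}\le-\kappa(N+G_i).$$
\end{prop}

\bepr
We have $\Xi_i\le C_0N-G_i$, where $C_0$ depends only on $\tau$. Let $\kappa_0\in(0,1)$ be a small number, to be fixed in the third case below.

If $|G_i-y_i|\ge\kappa_0|w|$, the left-hand side is at most $-N-G_i$, provided $M\kappa_0^2\ge C_0+1$.

If $|z_i|\ge\kappa_0|w|$, then $G_i\ge K\kappa_0^2N$. Thus $\Xi_i\le-N-\frac12G_i$, provided $K\kappa_0^2\ge2(C_0+1)$.

Suppose at last that $|G_i-y_i|$ and $|z_i|$ are both less than $\kappa_0|w|$. Since $|w_2|\le|z_i|+|\Phi(w_1)|$, the ratio $|w_1|/|w|$ is bounded below, uniformly for $\kappa_0\le\frac12$. Because $G_i\ge0$,
$$\sigma e\,(w_1+\Phi(w_1))=y_i+\sigma ez_i\ge-2\kappa_0|w|.$$
For $\kappa_0$ small, this forces $\sigma ew_1>0$. It follows, for $\kappa_0$ small again, that
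$$\Xi_i\le-\sigma e\,\big(\tau(w_1)+\Phi(w_1)-z_i\big)+y_i-G_i\le-\alpha|w_1|+2\kappa_0|w|\le-\kappa_0|w|.$$
In this case $N+G_i\le4|w|$, so that $\kappa=\kappa_0/4$ is suitable.
\enpr

\section{Proof of Theorem \protect\ref{th:main}}\label{s:main}

We shall steer a profile $\psi(t)\in\cal M$ by (\ref{eq:c}), with a feedback $\beta$ that depends on the difference $U-\psi$. The constants are chosen in the following order. Proposition \ref{p:point} fixes $\kappa$ and $M$. Since $|z_i|/|w|$ is bounded, there is a constant $C_1$, depending only on $\tau$, such that $z_i^2/\jw^2\le C_1G_i/K$. We set
\begin{equation}\label{eq:const}
\varepsilon=\frac\kappa{8M^2}\,,\qquad K=\max\Big\{K_0,\frac{C_1}{\varepsilon\kappa}\Big\}.
\end{equation}
From now on, $C$ may depend on these numbers. The amplitude $\delta$ is chosen last.

\subsection{First reductions}

\paragraph{Scaling and smoothing.} The change of variables $(t,x)\mapsto(t/\nu,x/\nu)$ reduces the statement to $\nu=1$. Both estimates are stable under $L^2$-convergence of the data. We may thus assume that $U_0$ is smooth, and equal to $\phi$ outside a bounded interval. The solution is then smooth, with square-integrable derivatives. We write $E_0=1+\|U_0-\phi\|_2^2$.

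\paragraph{The rough part of the strain.} The viscosity does not regularize $v$, and our bounds must not involve $\partial_xv_0$. We isolate the rough part by an ordinary differential equation, in the spirit of \cite{Peg}. Let $\psi(0)\in\cal M$ be the profile defined by the initial values in (\ref{eq:c}). Let $\hat v(0)$ be its first component, and solve
$$\partial_t\hat v+\tau(\hat v)=\partial_tv+\tau(v).$$
Set $f=\tau(v)-\tau(\hat v)$. Since $\tau'\ge\alpha$,
\begin{equation}\label{eq:f}
\|(v-\hat v)(t)\|_2+\|f(t)\|_2\le C\sqrt{E_0}\,\exp(-\alpha t).
\end{equation}
Until Paragraph \ref{ss:end}, we write $v$ for $\hat v$, and $U$ for $(\hat v,u)$. We also use the effective velocity of Ya.~Kanel' \cite{Kan}, and put $\tilde U=(v,u-\partial_xv)$. A direct computation gives
\begin{equation}\label{eq:two}
\partial_tU+\partial_xF(U)=B\partial_x^2U+(f,\partial_xf),\qquad
\partial_t\tilde U+\partial_xF(\tilde U)=\tilde B\partial_x^2\tilde U+(f,0).
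\end{equation}

\subsection{The moving profile}

Let $c_1,c_2$ solve (\ref{eq:c}) with the controls
\begin{equation}\label{eq:beta}
\beta_i=\sigma_iM\,\frac{G_i(w)-y_i(w)}{\jw}\,,\qquad w=U-\psi,\qquad\psi=\Gamma_1(c_1)+\Gamma_2(c_2)-U_m.
\end{equation}
Notice that $|\beta_i|\le Cn$. This is a semilinear parabolic system with bounded Lipschitz drifts. It has a global classical solution, to which Proposition \ref{p:free} applies.

We denote by $V$ the first component of $\psi$. We define $\tilde\psi$ like $\psi$, with $\tilde\Gamma_i$ in place of $\Gamma_i$. Then
$$\tilde U-\tilde\psi=w-(0,\omega),\qquad\omega=\partial_xv-\sum_ie_iW_i(c_i)=\partial_xw_1+\sum_ie_im_i.$$
The dissipation and the overlap of the two waves are measured by
$$D_0=\sum_i\int\rho_i(N+p_i^2)\,dx,\qquad D=D_0+\|\partial_xw\|_2^2,$$
$$I=\int\rho_1c_2\,dx=\int\rho_2(\ell_1-c_1)\,dx={\rm meas}\{(a,b)\,;\,X_1(t,a)>X_2(t,b)\}.$$
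By (\ref{eq:s}),
\begin{equation}\label{eq:shift}
\int_0^{\ell_i}|\partial_tX_i-\xi_i|^2dc=\int\rho_i(s_i-\xi_i)^2dx\le CD_0.
\end{equation}
The overlap is controlled by an interaction potential of Glimm's type,
$$P(t)=\iint\big(X_1(t,a)-X_2(t,b)\big)^+da\,db.$$
Indeed $\xi_1-\xi_2=-2+O(\delta)$, so that $s_1-s_2\le-1+\sum_i(s_i-\xi_i)^2$ for small $\delta$. Therefore
\begin{equation}\label{eq:P}
\dot P\le-I+C\delta D_0.
\end{equation}

Thanks to (\ref{eq:prof}), each $\Gamma(c)$ solves the viscous system up to the error $(\xi-s)\rho\Gamma'-\partial_x(mB\Gamma')$. The residual $r=\partial_t\psi+\partial_xF(\psi)-B\partial_x^2\psi$ is thus
\begin{equation}\label{eq:r}
r=\sum_i\rho_i\Big[\Big(\frac{p_i}2-\beta_i\Big)\Gamma_i'-p_iB\Gamma_i'\Big]+O\Big(\sum_i\rho_ik_i\Big),
\end{equation}
where $k_1=|m_1|+c_2$ and $k_2=|m_2|+\ell_1-c_1$. The remainder gathers the terms $\rho_im_iB\Gamma_i''$ and $\rho_i(\dd F(\psi)-\dd F(\Gamma_i))\Gamma_i'$. The residual $\tilde r$ of $\tilde\psi$ is given by the same formula, with $\tilde B$ and $\tilde\Gamma_i$.

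Let us call {\em negligible} any quantity whose modulus is at most $C(\sqrt\delta\,D+I)$.

\begin{lemma}\label{l:neg}
The following integrals are negligible:
$$\int\rho_in|\partial_xw|\,dx,\qquad\int\rho_i|\omega|(n+|p_i|)\,dx,\qquad\int\rho_ik_i(|w|+|\omega|)\,dx.$$
Let moreover $\Lambda=\Lambda(w,c_1,c_2)$ be locally Lipschitz.
\begin{enumerate}
\item[(a)] If $|\Lambda|+|\partial_c\Lambda|\le CN$ and $|\partial_w\Lambda|\le Cn$, then $\int\rho_ip_i\Lambda\,dx$ is negligible.
\item[(b)] If $|\Lambda|\le A|w|$ with $A\le C$, if $|\partial_c\Lambda|\le C|w|$ and $|\partial_w\Lambda|\le C$, then $|\int\rho_ip_i\Lambda\,dx|\le AD_0+C\sqrt\delta\,D$.
\end{enumerate}
\end{lemma}

\bepr
From $\rho_i\le C\delta$ and (\ref{eq:m}), we have $k_i\le C\delta$ and
$$\int\rho_i(|\partial_xw|^2+\omega^2)\,dx\le C\delta D,\qquad\int\rho_ik_i^2\,dx\le C(\delta^2D+\delta I).$$
The first assertion follows by Cauchy--Schwarz, using $|w|\le n+N$.

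For (a), write $\rho_ip_i=\partial_x\rho_i-W_i'\rho_i$ and integrate by parts. Since $W_i'$ and both densities are $O(\delta)$,
$$\Big|\int\rho_ip_i\Lambda\,dx\Big|\le C\int\rho_i\big(n|\partial_xw|+\delta N\big)dx\le C\sqrt\delta\,D.$$
For (b), the function $\Lambda(1-\jw^{-1})$ falls under (a), because $1-\jw^{-1}\le n$. The rest satisfies $|p_i\Lambda|/\jw\le A|p_i|n\le A(p_i^2+N)$.
\enpr

\subsection{The relative entropy calculation}

Let $\eta(U)=\frac12u^2+\int_0^v\tau$ be the mechanical energy, and define
$${\cal H}=\int\Big(\eta(U|\psi)+\sum_i\sigma_ic_i\,G_i(U|\psi)\Big)dx,\qquad\tilde{\cal H}=\int\eta(\tilde U|\tilde\psi)\,dx\ge0.$$
Since $c_i=O(\delta)$ and $\dd^2G_i$ is bounded, $\cal H$ is equivalent to $\|w\|_2^2$ when $\delta$ is small.

\begin{prop}\label{p:main}
Let $\kappa_1=\min\{\kappa/2,\varepsilon/4\}$. Then
\begin{eqnarray}
\frac d{dt}\big({\cal H}+\varepsilon{\cal F}_1+\varepsilon{\cal F}_2\big)&\le&-\|\partial_xw_2\|_2^2-\kappa_1D_0+{\cal R},\label{eq:H1}\\
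\frac d{dt}\,\tilde{\cal H}&\le&-\alpha\|\partial_xw_1\|_2^2+CD_0+{\cal R},\label{eq:H2}
\end{eqnarray}
where ${\cal R}=C\big(\sqrt\delta\,D+I+\|f\|_2(\|w\|_2+\sqrt D\,)\big)$.
\end{prop}

\bepr
For an entropy pair $(S,q)$, set $q(U;\psi)=q(U)-q(\psi)-\dd S(\psi)(F(U)-F(\psi))$. From (\ref{eq:two}) and the symmetry of $\dd^2S\,\dd F$, we have the identity
\begin{equation}\label{eq:rel}
\begin{aligned}
\partial_tS(U|\psi)+\partial_xq(U;\psi)={}&\big(\dd S(U)-\dd S(\psi)\big)\big(B\partial_x^2w+(f,\partial_xf)\big)+(\dd S)(U|\psi)\,B\partial_x^2\psi\\
&-\dd^2S(\psi)(w,r)-\dd^2S(\psi)\big(\partial_x\psi,F(U|\psi)\big).
\end{aligned}
\end{equation}
Recall that $\psi=O(\delta)$. For $S=\eta$ or $S=G_i$, the Hessian is bounded and Lipschitz. Hence
$$|\dd^2S(U)-\dd^2S(\psi)|\le Cn,\qquad|(\dd S)(U|\psi)|+|F(U|\psi)|\le CN.$$
In addition $|\dd G_i(U)-\dd G_i(\psi)|\le Cn$ and $|G_i(U|\psi)|\le CN$. At fixed $w$, the derivatives of $\tau(v|V)$, $G_i(U|\psi)$ and $Q_i(U;\psi)$ with respect to $\psi$ are $O(N)$. Therefore, up to errors $O(\delta N)$,
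\begin{equation}\label{eq:freeze}
\tau(v|V)\simeq\tau(w_1)-w_1,\qquad G_i(U|\psi)\simeq G_i(w),\qquad Q_i(U;\psi)\simeq Q_i(w).
\end{equation}

\paragraph{The forcing.} In $\dot{\cal H}$, the factor of $(f,\partial_xf)$ is $O(|w|)$, and its $x$-derivative is $O(|\partial_xw|+n\sum_i\rho_i)$. After an integration by parts, these terms contribute at most $C\|f\|_2(\|w\|_2+\sqrt D)$. The forcing contributes at most $C\|f\|_2\|w\|_2$ to the derivative of $\tilde{\cal H}$. We ignore $f$ below.

\paragraph{The energy.} Take $S=\eta$ in (\ref{eq:rel}). The first term of the right-hand side yields $-\|\partial_xw_2\|_2^2$, and the second one vanishes. The fourth equals $-\sum_i\rho_ie_i\xi_i\,\tau(v|V)$.

In the third term we insert (\ref{eq:r}), together with $\dd^2\eta(\psi)={\rm Id}+O(\delta)$ and $\Gamma'=e(1,-\sigma)+O(\delta)$. The errors are negligible by Lemma \ref{l:neg}, with (b) applied for $A=C\delta$. The main part is, for each wave, $\rho$ times
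$$\Big(\beta-\frac p2\Big)e(w_1-\sigma w_2)-\sigma e\,pw_2=\sigma\beta y-\frac{ep}2\,(w_1+\sigma w_2).$$
Only the transversal component of $w$ multiplies $p$. This is the purpose of the coefficient $\frac12$ in (\ref{eq:c}).

\paragraph{The weighted entropies.} Take $S=G_i$ and multiply (\ref{eq:rel}) by $\sigma_ic_i=O(\delta)$. The integral of the right-hand side is then negligible. Indeed, its first term is bounded, after an integration by parts, by
$$C\int\Big(\delta|\partial_xw|^2+n|\partial_xw|\sum_j\rho_j\Big)dx.$$
In the other three we use (\ref{eq:r}) and
$$\partial_x^2\psi=\sum_j\rho_j\big(\rho_j\Gamma_j''+(p_j+W_j')\Gamma_j'\big).$$
Every resulting term is either $O(\delta\rho_jN)$, or $O(\rho_jk_j|w|)$, or of type (b) with $A=C\delta$.

There remain the derivatives of the weight, which produce $\int\sigma_i\rho_i\big(Q_i(U;\psi)-s_iG_i(U|\psi)\big)dx$. The part that contains $p_i$ is of type (a). By (\ref{eq:s}) and (\ref{eq:freeze}), the rest equals
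$$\int\rho_i\big(\sigma_iQ_i(w)-G_i(w)-\sigma_i\beta_iG_i(w)\big)dx,$$
up to a negligible error.

\paragraph{The sum.} We add these contributions and $\varepsilon$ times (\ref{eq:free}). By (\ref{eq:beta}), the left-hand side of (\ref{eq:H1}) is at most $-\|\partial_xw_2\|_2^2+{\cal R}$, plus
$$\sum_i\int\rho_i\left\{\Xi_i-M\frac{(G_i-y_i)^2}{\jw}-\frac\varepsilon2\,p_i^2+p_i\Big(\varepsilon\beta_i-\frac{e_i}2(w_1+\sigma_iw_2)\Big)\right\}dx.$$
The factor of $p_i$ differs from
$$J_i:=-\frac1{\jw}\Big(\varepsilon\sigma_iMy_i+\frac{e_i}2\,z_i\Big)$$
by a linear combination of $G_i/\jw$, $w_1-\Phi(w_1)$ and $z_i(1-\jw^{-1})$. These three functions are of type (a). Next, $y_i^2\le2|w|^2$ and (\ref{eq:const}) give
$$p_iJ_i\le\frac\varepsilon4\,p_i^2+\frac{J_i^2}\varepsilon\le\frac\varepsilon4\,p_i^2+4\varepsilon M^2N+\frac{C_1G_i}{2\varepsilon K}\le\frac\varepsilon4\,p_i^2+\frac\kappa2\,(N+G_i).$$
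Together with Proposition \ref{p:point}, this proves (\ref{eq:H1}).

\paragraph{The effective velocity.} We now use (\ref{eq:rel}) for $\eta$, with $\tilde U$, $\tilde\psi$, $\tilde B$ and $\tilde r$. The first term gives
$$-\int\partial_x\big(\tau(v)-\tau(V)\big)\,\partial_xw_1\,dx\le-\alpha\|\partial_xw_1\|_2^2+C\sum_i\int\rho_in|\partial_xw|\,dx.$$
The second term is $\sum_ie_i\rho_i(p_i+W_i')\,\tau(v|V)$, and the fourth is $O(N\sum_i\rho_i)$. In the third, the part that contains $\omega$ is negligible by Lemma \ref{l:neg}, and so is the remainder of (\ref{eq:r}). All the terms that are left are either $O(\rho_iN)$, or of type (b) with $A=C$. This proves (\ref{eq:H2}).
\enpr

\subsection{End of the proof}\label{ss:end}

Choose $\theta\in(0,1)$ such that $\theta C\le\kappa_1/2$, where $C$ is the factor of $D_0$ in (\ref{eq:H2}). Our Lyapunov function is
$${\cal L}={\cal H}+\theta\tilde{\cal H}+\varepsilon({\cal F}_1+{\cal F}_2)+C_2P,$$
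where $C_2$ is large enough for (\ref{eq:P}) to absorb all the terms in $I$. We finally take $\delta$ so small that the terms in $\sqrt\delta\,D$ are absorbed too. Then, for some $\kappa_2>0$,
$$\dot{\cal L}+\kappa_2D\le C\big(\|f\|_2\|w\|_2+\|f\|_2^2\big).$$
Initially $w_1=0$ and $\omega=\sum_ie_im_i$, so that ${\cal L}(0)\le CE_0$. We integrate in time, using (\ref{eq:f}) and the lower bound on ${\cal F}_i$:
$$\|w(t)\|_2^2+\int_0^tD\le C\Big(E_0+\log(2+t)+\sqrt{E_0}\,\sup_{(0,t)}\|w\|_2\Big).$$
The right-hand side is non-decreasing in $t$. We infer
\begin{equation}\label{eq:final}
\|w(t)\|_2^2+\int_0^tD\le C\,{\cal E}(t).
\end{equation}
Let us return to the original strain. By (\ref{eq:f}) and (\ref{eq:final}), $\|U(t)-\psi(t)\|_2^2\le C{\cal E}(t)$. Since $\psi(t)\in\cal M$, this is (\ref{eq:dist}).

The profile $\psi(t)$ is given by formula (\ref{eq:R}), with $X_i(t,c)$ in place of $t\xi_i(c)$. By (\ref{eq:shift}), (\ref{eq:final}) and Cauchy--Schwarz,
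$$\|\psi(t)-R(\cdot/t)\|_1\le C\sum_i\int_0^{\ell_i}|X_i(t,c)-t\xi_i(c)|\,dc\le C\Big(1+\sqrt{t\,{\cal E}(t)}\Big).$$
Because $\psi-R$ is bounded, the square of its $L^2$-norm obeys the same estimate. The triangle inequality gives (\ref{eq:conv}).
\enpr

\section{Proof of Theorem \protect\ref{th:adm}}\label{s:adm}

\subsection{Localization}

Although (\ref{eq:ve}) has an infinite speed of propagation, the influence of remote data is exponentially small.

\begin{lemma}\label{l:loc}
There exists $C_3$, depending only on $\tau$, with the following property. Let $U,U'$ be two solutions of (\ref{eq:ve}), possibly with different end states, and let $\zeta(x)=\exp(-(|x|-1)^+/\nu)$. Then
$$\int\zeta\,|U-U'|^2(t)\,dx\le\exp(C_3t/\nu)\int\zeta\,|U-U'|^2(0)\,dx.$$
\end{lemma}

\bepr
Write $U-U'=(a,b)$. We have
$$\frac12\,\frac d{dt}\int\zeta(a^2+b^2)\,dx=\int\zeta a\,\partial_xb\,dx-\int\partial_x(\zeta b)\big(\tau(v)-\tau(v')+\nu\partial_xb\big)dx.$$
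Use $|\zeta'|\le\zeta/\nu$ and $|\tau(v)-\tau(v')|\le C|a|$, and absorb the terms linear in $\partial_xb$ into $-\nu\int\zeta(\partial_xb)^2dx$. The right-hand side is then at most $C\nu^{-1}\int\zeta(a^2+b^2)\,dx$.
\enpr

\subsection{Proof by blow-up}

By a diagonal argument, we find $r_k\to0$ and $\nu_k\le r_k^2$ such that
$$U_k(t,x):=U^{\nu_k}(t_0+r_kt,x_0+r_kx)\longrightarrow\phi(x-\bar\xi t)\quad\hbox{in }L^2_{\rm loc}(\R^2).$$
The function $U_k$ solves (\ref{eq:ve}) with the viscosity $\nu_k/r_k\le r_k$. The integral of $|U_k(t)|^2$ over any unit interval is at most $C/r_k$. Along a subsequence, the convergence holds in $L^2_{\rm loc}(\R)$ for almost every $t$. After a translation along the line $x=\bar\xi t$, we may assume that it holds at $t=0$.

Let $U_k'$ be the solution, with the same viscosity, whose datum equals $U_k(0)$ on $[-2,2]$ and $\phi$ elsewhere. Theorem \ref{th:main} gives $U_k'(t)-R(\cdot/t)\to0$ in $L^2(\R)$. On the other hand, for $0<t<1/(2C_3)$, Lemma \ref{l:loc} gives
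$$\int_{-1}^1|U_k-U_k'|^2(t)\,dx\le\frac C{r_k}\exp\Big(-\frac1{2r_k}\Big)\longrightarrow0.$$
Hence $R(x/t)=\phi(x-\bar\xi t)$ near the origin for $t>0$, and then for all $t>0$ by self-similarity. Thus $R$ consists of a single wave, along which $\xi\equiv\bar\xi$. Its envelope $\check T$ is the chord of $T$, and the inequality $T\ge\check T$ is (\ref{eq:wen}).
\enpr

\begin{thebibliography}{00}

\bibitem{BB} S. Bianchini, A. Bressan. Vanishing viscosity solutions of nonlinear hyperbolic systems. {\em Ann. of Math.}, {\bf161} (2005), pp 223--342.

\bibitem{Bre} A. Bressan. One dimensional hyperbolic conservation laws: past and future. arXiv:2310.16707 (2023).

\bibitem{CKV} G. Chen, M.-J. Kang, A. Vasseur. From Navier--Stokes to BV solutions of the barotropic Euler equations. arXiv:2401.09305 (2024).

\bibitem{Daf} C. Dafermos. The second law of thermodynamics and stability. {\em Arch. Rat. Mech. Anal.}, {\bf70} (1979), pp 167--179.

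\bibitem{DiP} R. DiPerna. Uniqueness of solutions to hyperbolic conservation laws. {\em Indiana Univ. Math. J.}, {\bf28} (1979), pp 137--188.

\bibitem{DiP2} R. DiPerna. Convergence of approximate solutions to conservation laws. {\em Arch. Rat. Mech. Anal.}, {\bf82} (1983), pp 27--70.

\bibitem{Gel} I. M. Gelfand. Some problems in the theory of quasilinear equations (in Russian). {\em Uspekhi Mat. Nauk}, {\bf14} (1959), pp 87--158.

\bibitem{Goo} J. Goodman. Nonlinear asymptotic stability of viscous shock profiles for conservation laws. {\em Arch. Rat. Mech. Anal.}, {\bf95} (1986), pp 325--344.

\bibitem{HL} D. Hoff, T.-P. Liu. The inviscid limit for the Navier--Stokes equations of compressible, isentropic flow with shock data. {\em Indiana Univ. Math. J.}, {\bf38} (1989), pp 861--915.

\bibitem{HWZ} F. Huang, Y. Wang, J. Zhang. Stability of composite waves consisting of a non-classical Liu shock and a rarefaction wave for a non-convex viscoelastic system. arXiv:2610.13151 (2026).

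\bibitem{Kan} Ya. Kanel'. On a model system of equations of one-dimensional gas motion. {\em Differential Equations}, {\bf4} (1968), pp 374--380.

\bibitem{KKS} M.-J. Kang, B. Kwon, W. Shim. Uniform stability of degenerate Oleinik shock and rarefaction waves under large perturbations. arXiv:2609.26351 (2026).

\bibitem{KV} M.-J. Kang, A. Vasseur. Uniqueness and stability of entropy shocks to the isentropic Euler system in a class of inviscid limits from a large family of Navier--Stokes systems. {\em Invent. Math.}, {\bf224} (2021), pp 55--146.

\bibitem{KVW} M.-J. Kang, A. Vasseur, Y. Wang. $L^2$-contraction of large planar shock waves for multi-dimensional scalar viscous conservation laws. arXiv:1609.01825 (2016).

\bibitem{KM} S. Kawashima, A. Matsumura. Stability of shock profiles in viscoelasticity with non-convex constitutive relations. {\em Comm. Pure Appl. Math.}, {\bf47} (1994), pp 1547--1569.

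\bibitem{Lax} P. Lax. Shock waves and entropy. In {\em Contributions to nonlinear functional analysis}, Academic Press (1971), pp 603--634.

\bibitem{Leg} N. Leger. $L^2$-stability estimates for shock solutions of scalar conservation laws using the relative entropy method. {\em Arch. Rat. Mech. Anal.}, {\bf199} (2011), pp 761--778.

\bibitem{Liu} T.-P. Liu. The Riemann problem for general $2\times2$ conservation laws. {\em Trans. Amer. Math. Soc.}, {\bf199} (1974), pp 89--112.

\bibitem{Peg} R. Pego. Phase transitions in one-dimensional nonlinear viscoelasticity: admissibility and stability. {\em Arch. Rat. Mech. Anal.}, {\bf97} (1987), pp 353--394.

\bibitem{Rey} J. Reygner. Equilibrium large deviations for mean-field systems with translation invariance. {\em Ann. Appl. Probab.}, {\bf28} (2018), pp 2922--2965.

\bibitem{Ser} D. Serre. $L^2$-type Lyapunov functions for hyperbolic scalar conservation laws. arXiv:2106.00337 (2021).

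\bibitem{SS} D. Serre, J. Shearer. Convergence with physical viscosity for nonlinear elasticity. Unpublished manuscript (1993).

\bibitem{Wen} B. Wendroff. The Riemann problem for materials with nonconvex equations of state I: Isentropic flow. {\em J. Math. Anal. Appl.}, {\bf38} (1972), pp 454--466.

\bibitem{Xin} Z. Xin. Zero dissipation limit to rarefaction waves for the one-dimensional Navier--Stokes equations of compressible isentropic gases. {\em Comm. Pure Appl. Math.}, {\bf46} (1993), pp 621--665.

\end{thebibliography}
\end{document}
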